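\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{New Cooperative Repair Schemes and Sub-packetization Bounds for $(n,k)$ MSR Codes with Any Number of Helper Nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cooperative MSR code rebuilds $h$ failed nodes from $d$ helper nodes with the least possible bandwidth. With $s=d-k+1$, the smallest sub-packetization known for general parameters is $(d-k+h)s^{\lceil n/2\rceil}$. For all $h$ and all $k<d\le n-h$, we construct codes with sub-packetization at most $(d-k+h)p(es)^{p-1}$, where $p=\lceil \kappa/s\rceil+1$ and $\kappa=\max\{k-h,0\}$. For $d=k+1$, we give explicit codes with sub-packetization $(h+1)2^{\lfloor\kappa/2\rfloor}$. Neither value depends on $n$. We also prove that every linear cooperative MSR code has sub-packetization at least $s^{(k-1)/(2(d-k+h))}$. Hence the minimum sub-packetization is $s^{\Theta(d/s)}$ whenever $h=O(s)$, and in particular for any fixed number of failures. For a single failure, this closes the $\log s$ gap in the exponent of the Alrabiah--Guruswami bound.
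\end{abstract}

\begin{IEEEkeywords}
Cooperative repair, MSR codes, sub-packetization, exterior algebra, lower bound.
\end{IEEEkeywords}

\section{Introduction}

Distributed storage systems commonly protect data with maximum distance separable (MDS) codes. An $(n,k)$ MDS array code places $N$ symbols on each of $n$ nodes so that any $k$ nodes recover the file, and $N$ is called its \textit{sub-packetization}. Minimum storage regenerating (MSR) codes \cite{Dimakis} are the MDS codes that rebuild one lost node with the least network traffic. Since $N$ determines the smallest file that can be encoded, one wants it to be small.

When $h$ nodes are lost at once, the cooperative model \cite{Hu,ShumHu} rebuilds them from $d$ helper nodes in two phases:
\begin{enumerate}
\item \textbf{Download phase:} every helper node sends $\beta_1$ symbols to every failed node;
\item \textbf{Cooperative phase:} every failed node sends $\beta_2$ symbols, computed from its downloads, to every other failed node.
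\end{enumerate}
The total traffic $\gamma=h(d\beta_1+(h-1)\beta_2)$ obeys the cut-set bound
\begin{equation}\label{cutset}
\gamma\ge\frac{h(d+h-1)N}{d-k+h},
\end{equation}
which is met at $\beta_1=\beta_2=N/(d-k+h)$. For $d=k$, the smallest conceivable value $N=h$ is attained \cite{ShumHu}. We therefore assume $s=d-k+1\ge2$.

Ye and Barg \cite{YeBarg} met \eqref{cutset} for all parameters with $N$ exponential in $\binom nh$, and Ye \cite{Ye} reduced this to $(d-k+h)s^n$. For $d=k+1$, Liu, Cai and Tang \cite{LCT} used Hamming codes to replace the factor $h+1$ by its odd part, and asked for small sub-packetization with arbitrary $d$. The best general result, $(d-k+h)s^{\lceil n/2\rceil}$, is due to Zhang, Li and Hu \cite{ZLH}; see \cite{ZXL} for a recent account. In the range $k\le h+s$, Zhang and Zhang \cite{ZZ} attained the minimum $N=d-k+h$.

Less is known about lower bounds, which were requested in \cite{YeBarg} and again in \cite{ZX}. The existing results for several failures concern optimal-access codes \cite{WZH} or exclude $N=d-k+h$ under an invariance assumption \cite{ZZ}. Even for $h=1$, the bound $\exp(\Omega(k/s))$ of Alrabiah and Guruswami \cite{AG} and the value $s^{\lceil n/(s+1)\rceil}$ achieved in \cite{LWHY} differ by a factor $\log s$ in the exponent.

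In this paper, we improve both sides. Our codes are subcodes of interleaved $(n,d)$ Reed--Solomon codes, and their repair rests on one commutation relation, which we solve in two ways in an exterior algebra. Table \ref{comparison} lists the results. They improve on \cite{LCT} and \cite{ZLH} for all parameters with $d=k+1$, and on \cite{ZLH} by a factor exponential in $n$ for all $d\ge k+3$. We then prove
\[
N\ge s^{\frac{k-1}{2(d-k+h)}}
\]
for every linear code and linear repair scheme. It follows that the minimum of $\log N$ has order $(d/s)\log s$ whenever $h=O(s)$.

Three limitations should be noted. The construction for general $d$ uses a large field, although passing to a binary code multiplies $N$ by only $O(n)$. For $d=k+2$, the code of \cite{ZLH} remains smaller for long codes of very high rate. Finally, when $h$ is much larger than $s$, we prove matching lower bounds only for restricted classes of repair schemes.

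\begin{table}[h]
\centering
\caption{Cooperative MSR codes, where $s=d-k+1$, $\kappa=\max\{k-h,0\}$ and $p=\lceil\kappa/s\rceil+1$}\label{comparison}
\renewcommand\arraystretch{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
 & sub-packetization $N$ & helper nodes & field size\\ \hline
Ye \cite{Ye} & $(d-k+h)s^n$ & any $d$ & $O(sn)$\\ \hline
Liu \textit{et al.} \cite{LCT} & (odd part of $h+1$)$\,\cdot\,2^n$ & $d=k+1$ & $O(n)$\\ \hline
Zhang \textit{et al.} \cite{ZLH} & $(d-k+h)s^{\lceil n/2\rceil}$ & any $d$ & $O(sn)$\\ \hline
Zhang and Zhang \cite{ZZ} & $d-k+h$ & $d\ge 2k-1-h$ & $O(sn)$\\ \hline
Theorem \ref{Thm_two} & $(h+1)2^{\lfloor\kappa/2\rfloor}$ & $d=k+1$ & $O(n^2)$\\ \hline
Theorem \ref{Thm_two} & $(h+1)2^{\lfloor\kappa/2\rfloor+1}$ & $d=k+1$ & $O(n)$\\ \hline
Theorem \ref{Thm_general} & $(d-k+h)p\binom{ps-1}{p-1}$ & any $d>k$ & $2^{O(n)}$\\ \hline
\end{tabular}
\end{table}

Section \ref{Preliminary} fixes the model and recalls the exterior algebra. Section \ref{Principle} gives the repair principle, which is applied to $d=k+1$ in Section \ref{Two} and to arbitrary $d$ in Section \ref{General}. Section \ref{Lower} proves the lower bounds, and Section \ref{Conclusion} lists the remaining questions.

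\section{Preliminaries}\label{Preliminary}

The following notation is in force throughout.
\begin{itemize}
\item The parameters satisfy $h\ge1$ and $1\le k<d\le n-h$. We put
\[
m=d-k,\qquad s=m+1,\qquad L=m+h,\qquad \kappa=\max\{k-h,0\}.
\]
\item $[a,b)$ and $[a,b]$ are intervals of integers, possibly empty, and $\delta_{a,b}$ is the Kronecker symbol.
\item $\F$ is a finite field, and $I$ is an identity matrix or operator.
\item For a polynomial $f(X)$ with scalar or vector coefficients, $f_t$ is the coefficient of $X^t$. It is zero for $t<0$ and for $t>\deg f$.
\end{itemize}

\subsection{Cooperative MSR code}

An $(n,k)$ MDS array code with sub-packetization $N$ is an $\F$-linear space $\mathcal C$ of words $(\mathbf c_0,\ldots,\mathbf c_{n-1})$, $\mathbf c_j\in\F^N$, whose projection to any $k$ coordinates is bijective.

\begin{Definition}\label{Def_code}
The code $\mathcal C$ is an $(n,k,d,h)$ \textbf{cooperative MSR code} if $N=L\beta$ for an integer $\beta\ge1$ and the following holds. For any set $\mathcal E$ of $h$ failed nodes and any disjoint set $\mathcal H$ of $d$ helper nodes, there is a two-phase scheme of $\F$-linear maps with $\beta_1=\beta_2=\beta$ by which each $i\in\mathcal E$ recovers $\mathbf c_i$. The maps may depend on $\mathcal E$ and $\mathcal H$.
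\end{Definition}

\begin{Remark}\label{Rem_subfield}
A cooperative MSR code over $\F_{q^b}$ with sub-packetization $N$ is also one over $\F_q$ with sub-packetization $bN$, since each symbol can be expanded in a basis.
\end{Remark}

\subsection{Exterior algebra}

For an integer $\nu\ge1$, let $\Lambda$ be the $\F$-space with basis $\{\mathbf e_Z: Z\subseteq[0,\nu)\}$. The vectors with $|Z|=j$ span the part $\Lambda_j$ of degree $j$. The parts $\Lambda_{\rm even}$ and $\Lambda_{\rm odd}$ of even and odd degree both have dimension $2^{\nu-1}$. For $b\in[0,\nu)$, put $\sigma(b,Z)=(-1)^{|\{z\in Z:z<b\}|}$ and define
\[
\varepsilon_b\mathbf e_Z=\begin{cases}\sigma(b,Z)\mathbf e_{Z\cup\{b\}},&b\notin Z,\\0,&b\in Z,\end{cases}
\qquad
\iota_b\mathbf e_Z=\begin{cases}0,&b\notin Z,\\ \sigma(b,Z)\mathbf e_{Z\setminus\{b\}},&b\in Z.\end{cases}
\]
These are exterior multiplication and contraction. The next lemma records their standard relations, which hold in every characteristic and are checked directly on the basis.

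\begin{Lemma}\label{Lem_CAR}
For all $b,c\in[0,\nu)$,
\[
\varepsilon_b^2=\iota_b^2=0,\qquad
\varepsilon_b\varepsilon_c+\varepsilon_c\varepsilon_b=\iota_b\iota_c+\iota_c\iota_b=0,\qquad
\varepsilon_b\iota_c+\iota_c\varepsilon_b=\delta_{b,c}I.
\]
\end{Lemma}

\section{The repair principle}\label{Principle}

Fix distinct $x_0,\ldots,x_{n-1}\in\F$ and an integer $\beta\ge1$. For $a\in[0,m)$, $t\in[0,d)$ and $w\in[h,d)$, suppose that we are given matrices
\[
A_{a,t}\in\F^{m\beta\times m\beta},\qquad B_{a,t}\in\F^{\beta\times\beta},\qquad E_a,\,T_w,\,T'_w\in\F^{\beta\times m\beta}.
\]
They define a code $\mathcal C$ and its downloads as follows.

\begin{itemize}
\item \textbf{\textit{Encoding}:} Take polynomials $f\in\F^{m\beta}[X]$ and $g_0,\ldots,g_{h-1}\in\F^\beta[X]$ of degree less than $d$ such that
\begin{equation}\label{checks}
\sum_{t=0}^{d-1}A_{a,t}f_t=0,\qquad \sum_{t=0}^{d-1}B_{a,t}g_{u,t}=E_af_u,\qquad a\in[0,m),\ u\in[0,h).
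\end{equation}
Node $j$ stores the $L\beta$ symbols $\mathbf c_j=(f(x_j),g_0(x_j),\ldots,g_{h-1}(x_j))$.

\item \textbf{\textit{Downloading}:} Associate with node $i$ the polynomial
\begin{equation}\label{psi}
\psi_i(X)=\sum_{u=0}^{h-1}x_i^u\,g_u(X)+\sum_{w=h}^{d-1}x_i^w\,T_wf(X)\in\F^\beta[X].
\end{equation}
Helper node $j$ computes $\psi_i(x_j)$ from $\mathbf c_j$ and sends it to the failed node $i$.
\end{itemize}

For a set $K$ of $k$ nodes and $b\in[0,m)$, let $\pi_{K,b}(X)$ be the unique polynomial that vanishes at all $x_j$, $j\in K$, and differs from $X^{k+b}$ by a polynomial of degree less than $k$.

\begin{Theorem}\label{Thm_principle}
The code $\mathcal C$ is an $(n,k,d,h)$ cooperative MSR code with $N=L\beta$ if the following conditions hold.
\begin{itemize}
\item[(C1)] $B_{a,t}T_w-T'_wA_{a,t}=\delta_{t,w}E_a$ for all $a\in[0,m)$, $t\in[0,d)$ and $w\in[h,d)$.
\item[(C2)] The map $y\mapsto(E_0y,\ldots,E_{m-1}y)$ is injective on $\F^{m\beta}$.
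\item[(C3)] For every set $K$ of $k$ nodes, the block matrices
\[
\Big(\sum_t\pi_{K,b,t}A_{a,t}\Big)_{a,b\in[0,m)}\quad\text{and}\quad\Big(\sum_t\pi_{K,b,t}B_{a,t}\Big)_{a,b\in[0,m)}
\]
are invertible.
\end{itemize}
\end{Theorem}

\begin{proof}
Prescribe the contents of the nodes in a set $K$ of size $k$. The polynomials $f$ of degree less than $d$ with the prescribed values are $f^*+\sum_b\pi_{K,b}y_b$, where $f^*$ is the interpolant of degree less than $k$ and the $y_b\in\F^{m\beta}$ are arbitrary. By (C3), exactly one of them satisfies the first equations in \eqref{checks}. Once $f$ is known, the same argument determines each $g_u$ from the remaining equations. Thus $\mathcal C$ is MDS.

\textbf{Download phase:} Since $\deg\psi_i<d$, node $i\in\mathcal E$ interpolates $\psi_i$ from its $d$ downloads. By (C1) and \eqref{checks},
\begin{align*}
\sum_tB_{a,t}\psi_{i,t}
&=\sum_{u=0}^{h-1}x_i^uE_af_u+\sum_{w=h}^{d-1}x_i^w\Big(E_af_w+T'_w\sum_tA_{a,t}f_t\Big)\\
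&=E_af(x_i)
\end{align*}
for every $a\in[0,m)$. By (C2), node $i$ obtains $f(x_i)$.

\textbf{Cooperative phase:} Each $i'\in\mathcal E\setminus\{i\}$ sends $\psi_{i'}(x_i)$ to node $i$, which also knows $\psi_i(x_i)$. Subtracting the terms of \eqref{psi} that involve $f(x_i)$, node $i$ obtains
\[
\sum_{u=0}^{h-1}x_{i'}^u\,g_u(x_i),\qquad i'\in\mathcal E.
\]
This Vandermonde system yields $g_0(x_i),\ldots,g_{h-1}(x_i)$.

Every message consists of $\beta=N/L$ symbols, so \eqref{cutset} holds with equality.
\end{proof}

The division of a node into a part recovered in the first phase and $h$ further parts comes from Ye \cite{Ye}. The terms $E_af_u$ are piggybacks in the spirit of \cite{Piggy}. The saving here is that the operators $T_w$ are attached to $\max\{d-h,0\}$ coefficients instead of to the $n$ nodes. Exterior algebra has been used before to obtain length-independent codes for a single failure \cite{DLW,DW}; see also \cite{Cascade}.

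\section{Optimal cooperative repair scheme with $d=k+1$}\label{Two}

In this section $m=1$, so we omit the indices $a$ and $b$ from the data in Theorem \ref{Thm_principle}. Let $q\ge n$ be a prime power and $\F=\F_{q^2}$. Choose distinct $x_0,\ldots,x_{n-1}\in\F_q$ and any $\theta\in\F\setminus\F_q$. Put
\[
\nu=\lfloor\kappa/2\rfloor+1,\qquad \beta=2^{\nu-1}.
\]

\textbf{\textit{Operators}:} We use the spinor representation of a Clifford algebra. On $\Lambda$, define
\[
\Gamma_0=\varepsilon_0+\theta\iota_0,\qquad \Gamma_1=\iota_0,\qquad
\Gamma_0^*=\iota_0,\qquad \Gamma_1^*=\varepsilon_0-\theta\iota_0,
\]
and
\[
\Gamma_{2b}=\Gamma^*_{2b+1}=\varepsilon_b,\qquad \Gamma_{2b+1}=\Gamma^*_{2b}=\iota_b,\qquad b\in[1,\nu).
\]
Set $\Gamma_c=0$ for $c\ge2\nu$. These operators interchange $\Lambda_{\rm even}$ and $\Lambda_{\rm odd}$, each of which we identify with $\F^\beta$ by a fixed basis. For $t\in[0,k]$ and $w\in[h,k]$, let
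\[
A_t=\Gamma_{k-t}|_{\Lambda_{\rm even}},\quad B_t=\Gamma_{k-t}|_{\Lambda_{\rm odd}},\quad
T_w=\Gamma^*_{k-w}|_{\Lambda_{\rm even}},\quad T'_w=-\Gamma^*_{k-w}|_{\Lambda_{\rm odd}},\quad E=I.
\]
The operator $\Gamma^*_{k-w}$ is defined because $k-w\le\kappa<2\nu$.

\begin{Lemma}\label{Lem_two}
These matrices satisfy (C1)--(C3).
\end{Lemma}

\begin{proof}
Lemma \ref{Lem_CAR} gives $\Gamma_c\Gamma^*_{c'}+\Gamma^*_{c'}\Gamma_c=\delta_{c,c'}I$ for $c\ge0$ and $c'\in[0,2\nu)$. Its restriction to $\Lambda_{\rm even}$ is (C1). Condition (C2) holds because $E=I$.

For scalars $z_c$, Lemma \ref{Lem_CAR} also gives
\[
\Big(\sum_cz_c\Gamma_c\Big)^2=\Big(\theta z_0^2+\sum_{b=0}^{\nu-1}z_{2b}z_{2b+1}\Big)I.
\]
Take $z_c=\pi_{K,k-c}$, where $\pi_K=\prod_{j\in K}(X-x_j)$. Then $z_0=1$ and all $z_c$ lie in $\F_q$. The scalar on the right lies in $\theta+\F_q$ and is therefore nonzero. Hence $\sum_t\pi_{K,t}\Gamma_{k-t}$ is invertible. Its restrictions to $\Lambda_{\rm even}$ and $\Lambda_{\rm odd}$ are the two matrices in (C3).
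\end{proof}

Lemma \ref{Lem_two}, Theorem \ref{Thm_principle} and Remark \ref{Rem_subfield} together prove the following result.

\begin{Theorem}\label{Thm_two}
For all $k,h\ge1$, all $n\ge k+h+1$ and every prime power $q\ge n$, there is an explicit $(n,k,k+1,h)$ cooperative MSR code over $\F_{q^2}$ with sub-packetization
\[
N=(h+1)2^{\lfloor\kappa/2\rfloor},
\]
and one over $\F_q$ with twice this sub-packetization.
\end{Theorem}

\begin{Remark}
The scheme of \cite{LCT} needs $N\ge2^n$, and that of \cite{ZLH} needs $(h+1)2^{\lceil n/2\rceil}$. Theorem \ref{Thm_two} divides the latter value by at least $2^{(n-\kappa)/2}$. When $k\ge h$, the ratio is at least $2^{h+1}$, or $2^h$ for the version over $\F_q$. Unlike \cite{LCT}, we change the code as well as the repair scheme.
\end{Remark}

\begin{Example}
Let $k=3$, $d=4$ and $h=2$, so that $\beta=1$. Equations \eqref{checks} read
\[
f_3=0,\qquad \theta g_{0,3}+g_{0,2}=f_0,\qquad \theta g_{1,3}+g_{1,2}=f_1.
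\]
Node $i$ interpolates $\psi_i=g_0+x_ig_1+x_i^2f$ and computes
\[
\theta\psi_{i,3}+\psi_{i,2}=f_0+x_if_1+x_i^2f_2=f(x_i).
\]
It then knows $g_0(x_i)+x_ig_1(x_i)$. The symbol $\psi_{i'}(x_i)$ from the other failed node $i'$ gives $g_0(x_i)+x_{i'}g_1(x_i)$, which completes the repair.

For $(n,k,d,h)=(14,10,11,3)$, the sub-packetization is $16384$ in \cite{LCT} and $512$ in \cite{ZLH}. Theorem \ref{Thm_two} gives $N=32$ over $\F_{256}$.
\end{Example}

\section{Optimal cooperative repair scheme with any $d>k$}\label{General}

For arbitrary $d$, we use two consecutive degrees of $\Lambda$ whose dimensions have ratio $m$. Put
\[
p=\lceil\kappa/s\rceil+1,\qquad \nu=ps-1,\qquad \beta=p\binom{\nu}{p-1}.
\]
Then $\nu\ge\kappa+s-1\ge d-h$ and $\nu-p+1=mp$. Hence the spaces
\[
P=(\Lambda_p)^{\oplus p},\qquad Q=(\Lambda_{p-1})^{\oplus p}
\]
have dimensions $m\beta$ and $\beta$, respectively. We fix bases of both.

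\subsection{Operators}

Let $\varepsilon_b$ and $\iota_b$ act componentwise on $\Lambda^{\oplus p}$. For $a\in[0,m)$, define an operator $\widehat E_a$ on $y=(y_0,\ldots,y_{p-1})\in\Lambda^{\oplus p}$ by
\[
(\widehat E_ay)_j=\sum_{v=0}^{p-1}\iota_{ap+j+v}\,y_v,\qquad j\in[0,p).
\]
The largest index that occurs is $mp+p-2=\nu-1$. Together, these operators form a Hankel matrix of contractions. Hankel matrices over an exterior algebra appear in the Tate resolutions of rational normal curves \cite{EFS}. We prove the property that we need directly.

\begin{Lemma}\label{Lem_Hankel}
Over any field, if $y_0,\ldots,y_{p-1}\in\Lambda_p$ satisfy
\begin{equation}\label{Hankel}
\sum_{v=0}^{p-1}\iota_{c+v}\,y_v=0,\qquad c\in[0,mp),
\end{equation}
then $y_0=\cdots=y_{p-1}=0$.
\end{Lemma}

\begin{proof}
Write $y_v=\sum_Yy_v(Y)\mathbf e_Y$, and give the pair $(v,Y)$ the real weight
\[
\omega(v,Y)=\sum_{\{b,b'\}\subseteq Y,\ b\ne b'}\max\{b,b'\}-\frac{v^2}{2}.
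\]
Suppose that some coefficient is nonzero, and choose $(v,Y)$ of least weight with $y_v(Y)\ne0$. Let $b$ be the element of $Y$ that exceeds exactly $v$ elements of $Y$. Put $Z=Y\setminus\{b\}$ and $c=b-v$. Since $v\le b\le\nu-p+v$, we have $c\in[0,mp)$. The coefficient of $\mathbf e_Z$ in \eqref{Hankel} gives
\begin{equation}\label{onerow}
\sum_{j\in[0,p):\ c+j\notin Z}\pm\,y_j(Z\cup\{c+j\})=0.
\end{equation}
Up to a constant independent of $j$, the weight of $(j,Z\cup\{c+j\})$ is
\[
\phi(j)=\sum_{z\in Z}\max\{z,c+j\}-\frac{j^2}{2}.
\]
This formula defines $\phi$ for all integers $j$, and
\[
\phi(j+1)-\phi(j)=|\{z\in Z:z\le c+j\}|-j-\tfrac12.
\]
The set $Z$ omits $c+v$ and has exactly $v$ elements below it. For $j\ge v$, the cardinality above is therefore at most $v+(j-v)=j$. For $j<v$, it is at least $v-(v-j-1)=j+1$. Thus $\phi$ has its unique maximum at $j=v$.

By the choice of $(v,Y)$, every term of \eqref{onerow} with $j\ne v$ vanishes. This leaves $y_v(Y)=0$, a contradiction.
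\end{proof}

\subsection{Repair scheme}

Assume $|\F|>ms\beta\binom nk$. In particular $|\F|>n$, and we fix distinct $x_0,\ldots,x_{n-1}\in\F$. For $\theta\in\F$, define the degree-preserving operators
\[
D_{a,t}=\theta\,\delta_{t,k+a}I+\widehat E_a\varepsilon_{t-h},\qquad a\in[0,m),\ t\in[0,d),
\]
where $\varepsilon_{t-h}$ is read as zero for $t<h$. Let
\[
A_{a,t}=D_{a,t}|_P,\qquad B_{a,t}=D_{a,t}|_Q,\qquad E_a=\widehat E_a|_P,\qquad T_w=T'_w=\iota_{w-h}|_P.
\]
All indices are in range because $d-h\le\nu$.

\begin{Lemma}\label{Lem_general}
For some $\theta\in\F$, these matrices satisfy (C1)--(C3).
\end{Lemma}

\begin{proof}
By Lemma \ref{Lem_CAR}, $\widehat E_a$ anticommutes with every $\iota_b$. Hence
\[
D_{a,t}\iota_{w-h}-\iota_{w-h}D_{a,t}=\widehat E_a(\varepsilon_{t-h}\iota_{w-h}+\iota_{w-h}\varepsilon_{t-h})=\delta_{t,w}\widehat E_a,
\]
which gives (C1) on $P$. Condition (C2) is Lemma \ref{Lem_Hankel}.

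Since $\pi_{K,b,k+a}=\delta_{a,b}$, both matrices in (C3) have the form $\theta I+M$ with $M$ independent of $\theta$. Their determinants are monic polynomials in $\theta$ of degrees $m^2\beta$ and $m\beta$. Each $K$ thus excludes at most $ms\beta$ values of $\theta$, and some value is excluded by no $K$.
\end{proof}

Theorem \ref{Thm_principle} now supplies the code and both repair phases. To estimate the size, we use $p!\ge e(p/e)^p$ and obtain
\[
\binom{ps-1}{p-1}\le\frac{(ps)^{p-1}}{(p-1)!}=s^{p-1}\frac{p^p}{p!}\le(es)^{p-1}.
\]
We have proved the following theorem.

\begin{Theorem}\label{Thm_general}
Let $h\ge1$ and $k<d\le n-h$, and put $p=\lceil\kappa/s\rceil+1$ and $\beta=p\binom{ps-1}{p-1}$. Over every finite field with more than $s(s-1)\beta\binom nk$ elements, there is an $(n,k,d,h)$ cooperative MSR code with sub-packetization
\[
N=(d-k+h)\beta\le(d-k+h)\,p\,(es)^{p-1}.
\]
\end{Theorem}

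\begin{Remark}
We have $(p-1)s<d$. For $s\ge4$ we also have $es<0.68\,s^{s/2}$, so that
\[
\beta\le p\,(0.68)^{p-1}s^{(p-1)s/2}<2s^{d/2}\le s^{n/2}.
\]
Thus $N$ is always smaller than in \cite{ZLH} when $s\ge4$. The saving is exponential in $n$, because $\beta\le p(es)^{n/s}$ and $(es)^{1/s}<\sqrt s$. For $s=3$, the estimate $\beta\le p(27/4)^p$ gives an improvement when $k-h\le0.86n$ and $n$ is large.

The saving is not an effect of the large alphabet. Since $\beta\le p2^{ps}$ and $ps\le2n$, a field of size $2^{O(n)}$ suffices. By Remark \ref{Rem_subfield}, there is then a binary code with sub-packetization $O(nN)$. In particular, the node size in bits is polynomial in $n$ whenever $k/d$ is bounded away from $1$.
\end{Remark}

\begin{Remark}
For $h=1$ and $d=ps$, the codes of Duursma and Wang \cite{DW} have the smaller sub-packetization $\binom{(p-1)s}{p-1}$, provided that a certain determinant is nonzero. This has recently been proved for $p=3,4$ and all $s$ \cite{WML}. Theorem \ref{Thm_general} needs no such hypothesis.
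\end{Remark}

\begin{Example}
For $(n,k,d,h)=(20,12,16,2)$, we have $s=5$, $p=3$ and $\beta=3\binom{14}{2}=273$. This gives $N=1638$ over $\F_{2^{30}}$, compared with $6\cdot5^{10}=58593750$ in \cite{ZLH}.
\end{Example}

\section{Lower bounds on the sub-packetization}\label{Lower}

We first prove two lemmas on families of subspaces and then extract such families from a cooperative MSR code. For a single failure, the passage from codes to subspaces goes back to \cite{TWB,GTC}, and the idea of counting the linear maps that preserve them is from \cite{AG}. We apply this count to a subspace of maximum density, as in a Harder--Narasimhan filtration, and combine it with the Margulis--Russo formula \cite{Russo}.

\subsection{Families of subspaces}

Let $V\ne0$ be a finite-dimensional space and $J$ a finite set. Let $\Phi_{j,a}$, $j\in J$, $a\in[0,s)$, be linear operators on $V$. A subspace $H\subseteq V$ is a \textit{repair space for $i\in J$} if
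\begin{itemize}
\item[(R1)] $\Phi_{j,a}H\subseteq H$ for all $j\in J\setminus\{i\}$ and $a\in[0,s)$;
\item[(R2)] the map $(y_0,\ldots,y_{s-1})\mapsto\sum_a\Phi_{i,a}y_a$ is injective on $H^s$.
\end{itemize}
For each $i\in J$, let $\mathcal F_i$ be a family of repair spaces for $i$. Given a subspace $U\subseteq V$, put
\[
U_i=\sum_{H\in\mathcal F_i}(U\cap H),\qquad
\eta(S)=\dim\Big(U\Big/\sum_{j\in J\setminus S}U_j\Big),\qquad S\subseteq J.
\]
For $0\le z\le1$, let $\bar\eta(z)$ be the expectation of $\eta(S)$ when $S$ contains each element of $J$ independently with probability $z$.

\begin{Lemma}\label{Lem_count}
For every nonzero subspace $U\subseteq V$, we have $\bar\eta(1/s)\cdot\dim V\ge1$.
\end{Lemma}

\begin{proof}
For $\tau\in\{0,1,2\}^J$, let $\mathcal X(\tau)$ be the space of linear maps $\varphi:U\to V$ that satisfy the following condition at every $i\in J$:
\[
\begin{cases}
\varphi(U_i)=0,&\text{if }\tau_i=0,\\
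\varphi(U\cap H)\subseteq H\text{ for all }H\in\mathcal F_i,&\text{if }\tau_i=1,\\
\text{no condition},&\text{if }\tau_i=2.
\end{cases}
\]
Fix $i$ and all $\tau_j$ with $j\ne i$. Let $\mathcal X_0\subseteq\mathcal X_1\subseteq\mathcal X_2$ be the spaces obtained for $\tau_i=0,1,2$. By (R1), composition with $\Phi_{i,a}$ preserves the condition at each $j\ne i$. We therefore have a linear map
\[
\mathcal X_1^s\longrightarrow\mathcal X_2/\mathcal X_0,\qquad(\varphi_0,\ldots,\varphi_{s-1})\longmapsto\sum_a\Phi_{i,a}\varphi_a+\mathcal X_0.
\]
Suppose that $(\varphi_a)$ lies in its kernel, and let $y\in U\cap H$ with $H\in\mathcal F_i$. Then $\sum_a\Phi_{i,a}\varphi_a(y)=0$ and all $\varphi_a(y)$ lie in $H$. By (R2), they all vanish. Hence the kernel is exactly $\mathcal X_0^s$, and comparing dimensions gives
\[
\dim\mathcal X_1\le\Big(1-\frac1s\Big)\dim\mathcal X_0+\frac1s\dim\mathcal X_2.
\]
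Apply this inequality to each coordinate in turn, starting from $\tau=(1,\ldots,1)$. We obtain
\[
\dim\mathcal X(1,\ldots,1)\le\mathbb E\,\dim\mathcal X(\tau),
\]
where the $\tau_i$ are independent, equal to $2$ with probability $1/s$ and to $0$ otherwise. For such $\tau$, we have $\dim\mathcal X(\tau)=\eta(S)\dim V$ with $S=\{i:\tau_i=2\}$. The left side is at least $1$, because $\mathcal X(1,\ldots,1)$ contains the inclusion of $U$ in $V$.
\end{proof}

\begin{Lemma}\label{Lem_density}
If $H_i$ is a repair space for $i$ for every $i\in J$, then
\[
(\dim V)^2\ge s^{\sum_{i\in J}\dim H_i/\dim V}.
\]
\end{Lemma}

\begin{proof}
Take $\mathcal F_i=\{H_i\}$, and choose a nonzero subspace $U\subseteq V$ that maximizes
\[
\mu=\frac{\sum_i\dim(U\cap H_i)}{\dim U}.
\]
Then $\mu\ge\sum_i\dim H_i/\dim V$. For $S\subseteq J$, put $U'=\sum_{j\notin S}U_j$. The number
\[
\dim\big((U'+U_i)/U'\big)=\dim(U\cap H_i)-\dim(U'\cap H_i)
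\]
equals $\eta(S)-\eta(S\setminus\{i\})$ for $i\in S$, and is zero for $i\notin S$. By maximality, $\sum_i\dim(U'\cap H_i)\le\mu\dim U'$. Summing over $i\in J$ thus yields
\begin{equation}\label{influence}
\sum_{i\in S}\big(\eta(S)-\eta(S\setminus\{i\})\big)\ge\mu(\dim U-\dim U')=\mu\,\eta(S).
\end{equation}

The expectation of $\eta(S)$ is affine in the inclusion probability of each element. Differentiating one probability at a time gives
\[
\bar\eta\,'(z)=\sum_{i\in J}\mathbb E\big[\eta(S\cup\{i\})-\eta(S\setminus\{i\})\big].
\]
The $i$-th difference is independent of the event $i\in S$, which has probability $z$. Hence $z\bar\eta\,'(z)$ is the expectation of the left side of \eqref{influence}, and $z\bar\eta\,'(z)\ge\mu\bar\eta(z)$. It follows that $z^{-\mu}\bar\eta(z)$ is nondecreasing for $0<z\le1$. In particular,
\[
\bar\eta(1/s)\le s^{-\mu}\bar\eta(1)=s^{-\mu}\dim U.
\]
Lemma \ref{Lem_count} now gives $\dim U\cdot\dim V\ge s^\mu$.
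\end{proof}

\subsection{Arbitrary linear repair schemes}

Let $\mathcal C$ be an $(n,k,d,h)$ cooperative MSR code with $N=L\beta$. In the space $\mathcal C^*$ of linear functionals on $\mathcal C$, let $W_j$ be the span of the $N$ symbols of node $j$. By the MDS property, $\mathcal C^*$ is the direct sum of any $k$ of these spaces. Let $\pr_j$, $j\in[0,k)$, be the projections of the decomposition $\mathcal C^*=W_0\oplus\cdots\oplus W_{k-1}$.

For $a\in[0,s)$, the restriction $C_{j,a}:W_{k+a}\to W_j$ of $\pr_j$ is bijective, because $W_{k+a}$ meets the sum of the other $k-1$ summands trivially. Put
\[
V=W_0,\qquad J=[1,k),\qquad G_{j,a}=C_{j,a}C_{0,a}^{-1}:V\to W_j,\qquad \Phi_{j,a}=G_{j,0}^{-1}G_{j,a}.
\]
These maps depend only on the code.

\begin{Lemma}\label{Lem_align}
Let $i\in J$. Let $R_j\subseteq W_j$, $j\in[0,d]\setminus\{i\}$, be subspaces of dimension at most $\beta$, and let $M\subseteq\mathcal C^*$ be a subspace of dimension at most $(h-1)\beta$. Suppose that
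\begin{equation}\label{recover}
W_i\subseteq M+\sum_{j\in[0,d]\setminus\{i\}}R_j.
\end{equation}
Then $\dim R_0=\beta$, and
\begin{align}
G_{j,a}R_0&=R_j,\qquad j\in J\setminus\{i\},\ a\in[0,s),\label{align}\\
W_i&=\pr_i(M)\oplus\bigoplus_{a=0}^{s-1}G_{i,a}R_0.\label{gain}
\end{align}
In particular, $R_0$ is a repair space for $i$.
\end{Lemma}

\begin{proof}
Let $K=[0,k)\setminus\{i\}$ and $Y=M+\sum_{a=0}^{s-1}R_{k+a}$. Applying $\pr_i$ to \eqref{recover} gives $\pr_i(Y)=W_i$, while $\dim Y\le(h-1+s)\beta=N$. Hence the sum defining $Y$ is direct, each $R_{k+a}$ has dimension $\beta$, and $\pr_i:Y\to W_i$ is bijective.

Let $y\in Y$. By \eqref{recover}, we can write $\pr_i(y)=y'+\sum_{j\in K}r_j$ with $y'\in Y$ and $r_j\in R_j$. Applying $\pr_i$ shows that $y'=y$. Applying $\pr_j$ then shows that $\pr_j(y)=-r_j\in R_j$ for $j\in K$. Thus $C_{j,a}R_{k+a}\subseteq R_j$, and equality holds by dimension.

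Since $0\in K$, we get $\dim R_0=\beta$ and $R_{k+a}=C_{0,a}^{-1}R_0$. This proves \eqref{align}. Applying $\pr_i$ to the direct sum $Y$ proves \eqref{gain}. Finally, \eqref{align} implies (R1), and \eqref{gain} implies (R2) because each $G_{i,a}$ is bijective.
\end{proof}

For $i\in J$, consider the repair of $\mathcal E=\{i\}\cup[d+1,d+h)$ from $\mathcal H=[0,d]\setminus\{i\}$. Let $R_j$ be the span of the symbols that node $i$ downloads from node $j$. Let $M$ be the span of those that it receives in the cooperative phase. Then \eqref{recover} holds, so there is a repair space for $i$ of dimension $\beta=N/L$. Lemma \ref{Lem_density} yields the following theorem.

\begin{Theorem}\label{Thm_lower}
Every $(n,k,d,h)$ cooperative MSR code with $d>k$ satisfies
\[
N\ge(d-k+1)^{\frac{k-1}{2(d-k+h)}}.
\]
\end{Theorem}

\begin{Corollary}\label{Cor_order}
Let $N^*$ be the least sub-packetization of an $(n,k,d,h)$ cooperative MSR code over any finite field. If $h\le cs$ for a constant $c$, then
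\[
s^{\frac{d}{(2c+3)s}}\le N^*\le(c+1)\,s\,(2es)^{d/s}.
\]
Thus $\log N^*=\Theta\big(\frac ds\log s\big)$, with implied constants that depend only on $c$.
\end{Corollary}

\begin{proof}
We have $s\le L\le(c+1)s$. Theorem \ref{Thm_lower} gives $s^{(k-1)/s}\le(N^*)^{2c+2}$, and $s\le L\le N^*$. Since $d=k-1+s$, multiplying these inequalities proves the lower bound. The upper bound follows from Theorem \ref{Thm_general}, because $p\le2^{p-1}$ and $p-1\le d/s$.
\end{proof}

\begin{Remark}
For $h=1$ and $d=n-1$, put $r=n-k$. Theorem \ref{Thm_lower} gives $N\ge r^{(k-1)/(2r)}$, whereas \cite{AG} gives $N\ge\big(r^2/(r^2-r+1)\big)^{(k-1)/2}$. More generally, suppose that $s\to\infty$, $k/s\to\infty$ and $h=o(s)$. Then Theorems \ref{Thm_general} and \ref{Thm_lower} place $\log N^*$ between $\frac12-o(1)$ and $1+o(1)$ times $(k/s)\log s$.
\end{Remark}

\subsection{Regular repair schemes with many failures}

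The exponent in Theorem \ref{Thm_lower} decreases when $h$ is much larger than $s$. This loss can be avoided for schemes of the following form.

\begin{Definition}
A repair scheme is \textbf{regular} if, for all $\mathcal E$, $\mathcal H$ and $i\in\mathcal E$, there are linear maps $\rho_{j,i}:\F^N\to\F^\beta$, $j\in(\mathcal E\cup\mathcal H)\setminus\{i\}$, such that
\begin{itemize}
\item on codewords, any $d$ of the vectors $\rho_{j,i}(\mathbf c_j)$ determine the others;
\item node $i$ downloads $\rho_{j,i}(\mathbf c_j)$ from each $j\in\mathcal H$, and sends $\rho_{j,i}(\mathbf c_j)$ to each $j\in\mathcal E\setminus\{i\}$.
\end{itemize}
It is \textbf{stable} if, in addition, $\rho_{j,i}$ depends only on $j$, $i$ and the position of $i$ in the increasing order of $\mathcal E$.
\end{Definition}

The scheme of \cite{LCT} is regular. The scheme of \cite{Ye} is stable, and so is ours, with $\rho_{j,i}(\mathbf c_j)=\psi_i(x_j)$.

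\begin{Theorem}\label{Thm_regular}
Let $\mathcal C$ be an $(n,k,d,h)$ cooperative MSR code with $d>k>h$.
\begin{enumerate}
\item If $\mathcal C$ has a regular scheme, then $N^2\ge\big(\frac{s^2}{s^2-s+1}\big)^{k-1}\big(1-\frac1s\big)^{h-1}$.
\item If $\mathcal C$ has a stable scheme, then $N\ge\frac Ls\,s^{(k-h)/(2s)}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take an $h$-subset $\mathcal E\subseteq J$ and let $\mathcal H=[0,d+h)\setminus\mathcal E$. For $i\in\mathcal E$, let $R_{j,i}\subseteq W_j$ be the span of the symbols of $\rho_{j,i}(\mathbf c_j)$. By regularity, the $d$ spaces $R_{j,i}$, $j\in[0,d]\setminus\{i\}$, span all downloads of node $i$. Hence Lemma \ref{Lem_align} applies with $M=\sum_{i'\in\mathcal E\setminus\{i\}}R_{i,i'}\subseteq W_i$. It shows that $H_i^{\mathcal E}=R_{0,i}$ is a repair space for $i$ of dimension $\beta$.

Equation \eqref{align} for node $i'$ gives $R_{i,i'}=G_{i,0}H_{i'}^{\mathcal E}$. Applying $G_{i,0}^{-1}$ to \eqref{gain} and counting dimensions, we obtain
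\begin{equation}\label{decomp}
V=\bigoplus_{i'\in\mathcal E\setminus\{i\}}H_{i'}^{\mathcal E}\ \oplus\ \bigoplus_{a=0}^{s-1}\Phi_{i,a}H_i^{\mathcal E}.
\end{equation}

1) Take $U=V$ and $\mathcal F_i=\{H_i^{\mathcal E}:i\in\mathcal E\subseteq J,\ |\mathcal E|=h\}$. For $J'\subseteq J$, put $V_{J'}=\sum_{j\in J'}U_j$. Suppose that $|J'|\ge h-1$ and $i\in J\setminus J'$. Choose $\mathcal E$ to consist of $i$ and $h-1$ elements of $J'$.

By (R1), the operators $\Phi_{i,a}$ act on $V/V_{J'}$. By \eqref{decomp}, this quotient is spanned by $s$ translates of the image of $H_i^{\mathcal E}$. Adding $i$ to $J'$ therefore multiplies the codimension of $V_{J'}$ by at most $1-1/s$. Hence
\[
\eta(S)\le N(1-1/s)^{|J\setminus S|-h+1}.
\]
This inequality also holds trivially when $|J\setminus S|<h-1$. Taking expectations gives
\[
\bar\eta(1/s)\le N\Big(1-\frac1s\Big)^{1-h}\Big(\frac1s+\Big(1-\frac1s\Big)^2\Big)^{k-1},
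\]
and the claim follows from Lemma \ref{Lem_count}.

2) For $i\in[h,k)$, take $\mathcal E_i=[1,h)\cup\{i\}$. By stability, $V_0=\sum_{i'\in[1,h)}H_{i'}^{\mathcal E_i}$ does not depend on $i$. By (R1), the operators $\Phi_{j,a}$ with $j\in[h,k)$ act on $V/V_0$. By \eqref{decomp}, this quotient has dimension $s\beta$, and the image of $H_i^{\mathcal E_i}$ in it is a repair space for $i$ of dimension $\beta$. Lemma \ref{Lem_density}, with index set $[h,k)$, gives $(s\beta)^2\ge s^{(k-h)/s}$.
\end{proof}

\begin{Remark}
Together with $N\ge L$ and Theorem \ref{Thm_general}, part 2) shows that the minimum of $\log N$ over stable schemes is $\Theta\big(\log L+\frac\kappa s\log s\big)$ for all parameters. For $d=k+1$, part 1) reads $N^2\ge(4/3)^{k-1}2^{1-h}$. Regular schemes therefore need $N=2^{\Omega(k)}$ whenever $k\ge3h$, which is the order achieved in Theorem \ref{Thm_two}.
\end{Remark}

\section{Conclusion}\label{Conclusion}

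We constructed cooperative MSR codes for every number of failed nodes and every $d>k$, with sub-packetization independent of the code length. We also proved a lower bound for all linear repair schemes. The two results show that the minimum sub-packetization is $s^{\Theta(d/s)}$ when $h=O(s)$.

The constant in the exponent is not determined, and we do not know whether Theorem \ref{Thm_regular} holds without its assumptions on the repair scheme. It also remains to find an explicit version of Theorem \ref{Thm_general} over a small field, and to improve on \cite{ZLH} for $d=k+2$ at rates close to $1$.

\end{document}
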